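\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boI}{\mathcal{I}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gu}{\mathfrak{u}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{step}{Step}
\newtheorem*{def*}{Definition}

\begin{document}

\title{A short construction of minimizing travelling waves\\
for the Gross-Pitaevskii equation on $\R \times \T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of de Laire, Gravejat and Smets: on a cylinder of any
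circumference, the Ginzburg-Landau energy has a minimizer at every prescribed momentum. We
minimize, without constraint, the ratio of the energy to a tent-shaped function of the momentum.
Any non-trivial weak limit of a minimizing sequence is optimal for this ratio, and a reflection
shows that the momentum of an optimal function lies at the tip of the tent. The proof requires
neither the concavity nor the sub-additivity of the minimal energy, and no cutting and gluing of
minimizing sequences.
\end{abstract}

\section{Introduction}

This paper deals with the Gross-Pitaevskii equation
$$
i \partial_t \Psi + \Delta \Psi + \Psi \big( 1 - |\Psi|^2 \big) = 0
$$
on the cylinder $\Omega := \R \times \T_\ell$, where $\T_\ell := \R / \ell \Z$ and $\ell > 0$.
A travelling wave is a solution of the form $\Psi(x, y, t) = U(x + c t, y)$. Its profile satisfies
\begin{equation}
\label{eq:tw}
i c \, \partial_x U + \Delta U + U \big( 1 - |U|^2 \big) = 0.
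\end{equation}
The simplest examples are the planar dark solitons
\begin{equation}
\label{eq:soliton}
\gu_\theta(x) = \sin \theta \, \tanh \Big( \frac{x \sin \theta}{\sqrt{2}} \Big) - i \cos \theta,
\qquad 0 < \theta < \pi,
\end{equation}
for which $c = \sqrt{2} \cos \theta$. On the line, they minimize the energy at fixed
momentum~\cite{BGS-survey, BGSS}. We are interested in the same minimization problem on $\Omega$.

We work in the framework of~\cite{dLGS1, dLGS2}. \emph{All integrals and norms on $\T_\ell$ and
$\Omega$ are taken with respect to the normalized measures $dy/\ell$ and $dx \, dy/\ell$.} The
energy is
$$
E(\psi) := \int_\Omega e(\psi)
:= \int_\Omega \Big( \frac{1}{2} |\nabla \psi|^2 + \frac{1}{4} \big( 1 - |\psi|^2 \big)^2 \Big),
$$
and the energy space is $X := \{ \psi \in H^1_{\rm loc}(\Omega, \C) : E(\psi) < \infty \}$. For
$\psi \in X$, we write
$$
\psi(x, y) = \widehat{\psi}(x) + w(x, y), \quad \text{ with } \quad
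\widehat{\psi}(x) := \int_{\T_\ell} \psi(x, \cdot).
$$
Setting $\langle a, b \rangle := \operatorname{Re}(a \bar{b})$ and
$\Omega_R := (- R, R) \times \T_\ell$, the untwisted momentum is the element of $\R / \pi \Z$
given by
\begin{equation}
\label{def:P}
[P](\psi) := \frac{1}{2} \lim_{R \to + \infty} \bigg( \int_{\Omega_R}
\langle i \partial_x \psi, \psi \rangle + \arg \widehat{\psi}(R) - \arg \widehat{\psi}(- R) \bigg)
\quad \text{ modulo } \pi.
\end{equation}
The existence of the limit is checked in Lemma~\ref{lem:space} below. Since $w$ has zero mean in
$y$, formula~\eqref{def:P} agrees with the definition
$[P](\widehat{\psi}) + \frac{1}{2} \int_\Omega \langle i \partial_x w, w \rangle$ used
in~\cite{dLGS1, dLGS2}. For $\gp \in \R / \pi \Z$, the minimal energy is
$$
\boI(\gp) := \inf \big\{ E(\psi) : \psi \in X \text{ and } [P](\psi) = \gp \big\}.
$$
Our purpose is to give a simple proof of the main theorem of~\cite{dLGS2}.

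\begin{thm}
\label{thm:main}
For any $\ell > 0$ and any $\gp \in \R / \pi \Z$, the infimum $\boI(\gp)$ is attained by a function
$U \in X$. This function is smooth on $\Omega$, and it solves~\eqref{eq:tw} for some real number
$c$, with $|c| < \sqrt{2}$.
\end{thm}

By~\cite[Theorem 1]{dLGS1}, for $\gp \neq 0$ these minimizers are planar solitons when $\ell$ is
below a critical length, and depend on $y$ when $\ell$ is above it. We do not use this fact.

We know of two earlier proofs of Theorem~\ref{thm:main}. De Laire, Gravejat and Smets~\cite{dLGS2}
start from the Lipschitz continuity of $\boI$. They prove its concavity by symmetrizing minimizing
sequences on dyadic strips, compute its slope at the origin, and deduce that it is strictly
sub-additive. They then apply the concentration-compactness method~\cite{Lions}, with a gluing
construction to handle dichotomy. Mari\c{s} and Mur~\cite{MarisMur} later simplified the analysis and
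extended it to general nonlinearities. They too establish the concavity of $\boI$ and its slope at
the origin before turning to compactness. Both works build on the solution of the one-dimensional
minimization problem. For minimizers in the whole plane, we refer to~\cite{BGS, ChironMaris}, and for
recent constructions at prescribed speed, to~\cite{GLQW} in the plane and to~\cite{GravParm} in a
strip.

The proof below does not study the function $\boI$. We choose a sub-additive tent function $g$ on
$\R / \pi \Z$, with its tip at $\gp$, and minimize the ratio $E / g([P])$. For this ratio dichotomy
does no harm, since any non-trivial weak limit of a minimizing sequence is already optimal. It
remains to find the momentum of this limit. Away from the tip, $g$ is affine, so that an optimal
function would be a local minimizer of the action $E - c P$. A reflection in $y$ and two first
integrals show that this is impossible. In particular, we only reflect a smooth solution, rather
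than a minimizing sequence. The two properties on which the usual approach rests come out at the end.

\begin{cor}
\label{cor:main}
$(i)$ If $\gp_1 \neq 0$ and $\gp_2 \neq 0$, then
$\boI(\gp_1 + \gp_2) < \boI(\gp_1) + \boI(\gp_2)$.

$(ii)$ Let $(\psi_n)$ be a minimizing sequence for $\boI(\gp)$, with $\gp \neq 0$. Up to a
subsequence and to translations in $x$, there is a minimizer $U$ such that $\psi_n \to U$ in
$L^2_{\rm loc}(\Omega)$, while $\nabla \psi_n \to \nabla U$ and $1 - |\psi_n|^2 \to 1 - |U|^2$ in
$L^2(\Omega)$.
\end{cor}

Several ingredients are borrowed. Adding a fixed test function to a minimizing sequence before
passing to the weak limit is a device of Brezis and Lieb~\cite{BrezisLieb}. Ratios of an energy to a
conserved quantity are used to construct solitons in~\cite{BenciFort}. Reflecting a minimizer and
invoking its regularity is the method of Lopes~\cite{Lopes} and Mari\c{s}~\cite{Maris}, and
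reflections in $y$ are also at the heart of~\cite{dLGS2}. The decomposition in
Lemma~\ref{lem:space} goes back to G\'erard~\cite{Gerard} (see~\cite[Section 2]{MarisMur} for the
cylinder), and Lemma~\ref{lem:sound} is a quantitative version of the estimate that excludes vanishing
in~\cite{dLGS2}. What is new here, as far as we know, is the tent-shaped ratio and the resulting order
of the argument.

We prove everything that we need, apart from standard facts on Sobolev spaces and elliptic
regularity. Among the latter, we use the classical theorem that a smooth solution of a system
$\Delta u = F(u, \nabla u)$, with $F$ real-analytic, is real-analytic~\cite{Morrey}.

Section~\ref{sec:sketch} states the intermediate results and derives Theorem~\ref{thm:main} from
them. They are proved in Sections~\ref{sec:existence} and~\ref{sec:analysis}, and in
Appendix~\ref{sec:soliton}.

\medskip
{\it Notations:} The class of $s \in \R$ in $\R / \pi \Z$ is $[s]$, and $|\gq|$ is the distance from
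$\gq \in \R / \pi \Z$ to $0$. The letter $C$ stands for positive numbers depending only on $\ell$.
When the function $\psi$ is clear from the context, we write $\eta := 1 - |\psi|^2$.

\section{Sketch of the proof of Theorem~\ref{thm:main}}
\label{sec:sketch}

For $\gp = 0$, we take $U = 1$ and $c = 0$. From now on, we fix $\gp = [p]$ with $0 < p < \pi$, so
that $|\gp| = \min \{ p, \pi - p \}$.

\subsection{An unconstrained problem}

The only upper bound that we need is obtained by testing with the solitons~\eqref{eq:soliton}.

\begin{lem}
\label{lem:soliton}
We have $\boI(\gp) < \sqrt{2} \, |\gp|$.
\end{lem}

For $s \in \R$ and $\gq \in \R / \pi \Z$, we set
$$
N(s) := \max \Big\{ \frac{s}{p}, - \frac{s}{\pi - p} \Big\}, \quad \text{ and } \quad
g(\gq) := \min \big\{ N(s) : [s] = \gq \big\}.
$$
Explicitly, $g$ is the continuous tent function
$$
g([q]) = \min \Big\{ \frac{q}{p}, \frac{\pi - q}{\pi - p} \Big\}, \qquad 0 \leq q \leq \pi.
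$$
It takes values in $[0, 1]$, vanishes only at $0$, is equal to $1$ at $\gp$, and is locally affine
away from these two points. Since $N$ is sub-additive and $N(s) \leq |s| / |\gp|$, we also have
\begin{equation}
\label{eq:g}
g(\gq_1 + \gq_2) \leq g(\gq_1) + g(\gq_2), \quad \text{ and } \quad
g(\gq) \leq \frac{|\gq|}{|\gp|}.
\end{equation}
We consider the problem
\begin{equation}
\label{def:lambda}
\lambda := \inf \bigg\{ \frac{E(\psi)}{g([P](\psi))} : \psi \in X \text{ and } [P](\psi) \neq 0
\bigg\}.
\end{equation}
By Lemma~\ref{lem:soliton} and the identity $g(\gp) = 1$,
\begin{equation}
\label{eq:subsonic}
0 \leq \lambda \leq \boI(\gp) < \sqrt{2} \, |\gp|,
\end{equation}
and by definition,
\begin{equation}
\label{eq:ineq}
E(\psi) \geq \lambda \, g \big( [P](\psi) \big) \quad \text{ for any } \psi \in X.
\end{equation}

\begin{def*}
A function $U \in X$ is extremal if $E(U) = \lambda \, g([P](U)) > 0$.
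\end{def*}

\subsection{The compactness argument}

The first lemma says that $X$ is stable under perturbations in $H^1(\Omega)$, and that such a
perturbation can remove all the momentum of a function and almost all its energy.

\begin{lem}
\label{lem:space}
Let $\psi \in X$. The limit in~\eqref{def:P} exists, and the following statements hold.

$(i)$ For $h \in H^1(\Omega)$, the function $\psi + h$ lies in $X$. The map $h \mapsto E(\psi + h)$
is smooth on $H^1(\Omega)$, and
\begin{equation}
\label{eq:Q}
[P](\psi + h) = [P](\psi) + [Q_\psi(h)], \quad \text{ where } \quad
Q_\psi(h) := \int_\Omega \Big( \langle i \partial_x \psi, h \rangle
+ \frac{1}{2} \langle i \partial_x h, h \rangle \Big).
\end{equation}

$(ii)$ For any $\varepsilon > 0$, there is a function $\varphi \in H^1_{\rm loc}(\R, \R)$ of the
variable $x$ such that
$$
\psi - e^{i \varphi} \in H^1(\Omega), \quad E(e^{i \varphi}) \leq \varepsilon, \quad \text{ and }
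\quad [P](e^{i \varphi}) = 0.
$$
\end{lem}

We measure how far the sections of $\psi$ get from the constants of modulus one by
$$
d(\psi) := \sup_{x \in \R} \, \min_{z \in \C, \, |z| = 1} \,
\big\| \psi(x, \cdot) - z \big\|_{L^2(\T_\ell)}.
$$
When this quantity is small, the ratio of the energy to the momentum is at least close to the sound
speed $\sqrt{2}$.

\begin{lem}
\label{lem:sound}
If $\psi \in X$ and $d(\psi) \leq 1/2$, then
$$
\big| [P](\psi) \big| \leq \Big( \frac{1}{\sqrt{2}} + C \, d(\psi) \Big) E(\psi).
$$
\end{lem}

In view of~\eqref{eq:subsonic}, this provides a non-trivial weak limit for minimizing sequences
of~\eqref{def:lambda}. Lemma~\ref{lem:space} and the sub-additivity of $g$ then give

\begin{prop}
\label{prop:exist}
Any minimizing sequence for~\eqref{def:lambda} converges weakly in $H^1_{\rm loc}(\Omega)$ to an
extremal function, up to a subsequence and to translations in $x$. In particular, $\lambda > 0$.
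\end{prop}

\subsection{The momentum of the extremal functions}

Extremal functions are travelling waves, and away from the tip their speed is the slope of
$\lambda g$.

\begin{lem}
\label{lem:EL}
An extremal function $U$ is real-analytic and solves~\eqref{eq:tw} for some
$|c| \leq \lambda / |\gp|$. If $[P](U) \neq \gp$, this holds with $c = \lambda / p$ or with
$c = - \lambda / (\pi - p)$.
\end{lem}

The second situation does not in fact occur.

\begin{prop}
\label{prop:tip}
Any extremal function $U$ satisfies $[P](U) = \gp$.
\end{prop}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:exist} provides an extremal function $U$, and its momentum is $\gp$ by
Proposition~\ref{prop:tip}. Hence
$$
\boI(\gp) \leq E(U) = \lambda \, g(\gp) = \lambda \leq \boI(\gp),
$$
so that $U$ is a minimizer and $\lambda = \boI(\gp)$. By Lemma~\ref{lem:EL} and~\eqref{eq:subsonic},
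it is smooth and solves~\eqref{eq:tw} with $|c| < \sqrt{2}$.
\end{proof}

\section{The existence of extremal functions}
\label{sec:existence}

\subsection{Proof of Lemma~\ref{lem:space}}

For almost every $x$, the function $w(x, \cdot)$ has zero mean, so that
$\| w(x, \cdot) \|_{L^\infty(\T_\ell)} \leq \ell \, \| \partial_y \psi(x, \cdot) \|_{L^2(\T_\ell)}$.
We also have $|1 - |\widehat{\psi}|| \leq |1 - |\psi|| + |w| \leq |\eta| + |w|$, which we average in
$y$. This gives
\begin{equation}
\label{eq:D}
\int_\R D^2 \leq C E(\psi), \quad \text{ where } \quad
D(x) := \big| 1 - |\widehat{\psi}(x)| \big| + \| w(x, \cdot) \|_{L^\infty(\T_\ell)}.
\end{equation}
Since $\| \widehat{\psi}' \|_{L^2(\R)} \leq \| \partial_x \psi \|_{L^2(\Omega)}$, it follows that
$w \in H^1(\Omega)$ and $1 - |\widehat{\psi}| \in H^1(\R)$. In particular,
$|\widehat{\psi}(x)| \to 1$ as $|x| \to \infty$, and $\| \psi(x, \cdot) \|_{L^2(\T_\ell)}$ is bounded.

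Let $h \in H^1(\Omega)$. We have $1 - |\psi + h|^2 = \eta - 2 \langle \psi, h \rangle - |h|^2$, and
$\| \psi h \|_{L^2}^2 \leq \| h \|_{L^2}^2 + \| \eta \|_{L^2} \| h \|_{L^4}^2$. As $H^1(\Omega)$ embeds
in $L^4(\Omega)$, the function $\psi + h$ lies in $X$, and $E(\psi + h)$ is a continuous polynomial in
$h$. Next, we compute
$$
\langle i \partial_x (\psi + h), \psi + h \rangle - \langle i \partial_x \psi, \psi \rangle
= 2 \langle i \partial_x \psi, h \rangle + \langle i \partial_x h, h \rangle
+ \partial_x \langle i h, \psi \rangle,
$$
and integrate on $\Omega_R$. Since $\| h(\pm R, \cdot) \|_{L^2(\T_\ell)} \to 0$ as $R \to + \infty$,
the boundary terms tend to $0$, and so do the differences
$\arg (\widehat{\psi} + \widehat{h})(\pm R) - \arg \widehat{\psi}(\pm R)$ modulo $2 \pi$. Therefore the
limit in~\eqref{def:P} exists for $\psi + h$ if and only if it exists for $\psi$, and
then~\eqref{eq:Q} holds.

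Finally, take $R$ so large that $|\widehat{\psi}(x)| \geq 1/2$ for $|x| \geq R$. On each of the two
half-lines $\pm x \geq R$, write $\widehat{\psi} = |\widehat{\psi}| e^{i \varphi}$ with $\varphi$
continuous, so that $|\varphi'| \leq 2 |\widehat{\psi}'|$. Choose the two liftings so that
$|\varphi(R) - \varphi(- R)| \leq \pi$, and extend $\varphi$ affinely to $[- R, R]$. Then
$$
E(e^{i \varphi}) = \frac{1}{2} \int_\R (\varphi')^2
\leq \frac{\pi^2}{4 R} + 2 \int_{|x| \geq R} |\widehat{\psi}'|^2 \leq \varepsilon
$$
for $R$ large enough. The function $\widehat{\psi} - e^{i \varphi}$ has its derivative in $L^2(\R)$,
and its modulus is $|1 - |\widehat{\psi}||$ for $|x| \geq R$. Hence
$\psi - e^{i \varphi} \in H^1(\Omega)$. Since
$\langle i \partial_x e^{i \varphi}, e^{i \varphi} \rangle = - \varphi'$, the bracket
in~\eqref{def:P} vanishes modulo $2 \pi$ for the function $e^{i \varphi}$. Thus
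$[P](e^{i \varphi}) = 0$, and by the previous paragraph the limit also exists for $\psi$. \qed

\subsection{Proof of Lemma~\ref{lem:sound}}

Since $\| \psi(x, \cdot) - z \|_{L^2(\T_\ell)}^2 = |\widehat{\psi}(x) - z|^2
+ \| w(x, \cdot) \|_{L^2(\T_\ell)}^2$, we have $|\widehat{\psi}| \geq 1/2$ on $\R$. We write
$\widehat{\psi} = |\widehat{\psi}| e^{i \varphi}$, with $|\varphi'| \leq 2 |\widehat{\psi}'|$, and
observe that the minimum in the definition of $d(\psi)$ is attained at $z = e^{i \varphi(x)}$. Define
$v = v_1 + i v_2$ by
$$
\psi = e^{i \varphi} (1 + v).
$$
Then $\| v(x, \cdot) \|_{L^2(\T_\ell)} \leq d(\psi)$ and $|v(x, y)| \leq D(x)$. With~\eqref{eq:D},
these bounds show that $v$ and $\varphi' v$ are in $L^2(\Omega)$, hence that $v \in H^1(\Omega)$, and
that
\begin{equation}
\label{eq:L4}
\int_\Omega |v|^4 \leq d(\psi)^2 \int_\R D^2 \leq C \, d(\psi)^2 E(\psi).
\end{equation}
We now compute the momentum. We have $\arg \widehat{\psi} = \varphi$, and
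$$
\langle i \partial_x \psi, \psi \rangle + \varphi'
= \eta \varphi' - \partial_x v_2 + v_2 \partial_x v_1 - v_1 \partial_x v_2.
$$
The mean of $v_2$ in $y$ is zero. After an integration by parts, \eqref{def:P} therefore shows that
$[P](\psi)$ is the class of $\int_\Omega ( \frac{1}{2} \eta \varphi' - v_1 \partial_x v_2 )$. Set
$\xi := \operatorname{Im}(e^{- i \varphi} \partial_x \psi) = \partial_x v_2 + (1 + v_1) \varphi'$.
Using $\eta = - 2 v_1 - |v|^2$, we obtain the pointwise identity
$$
\frac{1}{2} \eta \varphi' - v_1 \partial_x v_2
= \frac{1}{2} \eta \xi + \frac{1}{2} |v|^2 \xi + \frac{1}{2} \big( v_1^2 - v_2^2 \big) \varphi'.
$$
Since $|\xi| \leq |\partial_x \psi|$, the modulus of the first term on the right is at most
$e(\psi) / \sqrt{2}$. The integral of the other two is bounded by
$\frac{3}{2} \| v \|_{L^4}^2 \| \partial_x \psi \|_{L^2}$, which is at most
$C \, d(\psi) E(\psi)$ by~\eqref{eq:L4}. \qed

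\subsection{Proof of Proposition~\ref{prop:exist}}

Let $(\psi_n)$ be a minimizing sequence, so that $E(\psi_n) = \lambda_n \, g([P](\psi_n))$ with
$\lambda_n \to \lambda$. The energies are positive because $[P](\psi_n) \neq 0$. Since $g \leq 1$,
they are bounded, and
\begin{equation}
\label{eq:defect}
E(\psi_n) - \lambda \, g \big( [P](\psi_n) \big) \to 0.
\end{equation}

\begin{step}
Up to a subsequence and to translations, $(\psi_n)$ has a weak limit $U \in X$ with $E(U) > 0$.
\end{step}

Whenever $d(\psi_n) \leq 1/2$, we infer from~\eqref{eq:g} and Lemma~\ref{lem:sound} that
$$
E(\psi_n) \leq \frac{\lambda_n}{|\gp|} \big| [P](\psi_n) \big|
\leq \frac{\lambda_n}{|\gp|} \Big( \frac{1}{\sqrt{2}} + C \, d(\psi_n) \Big) E(\psi_n).
$$
We divide by $E(\psi_n)$. As $\lambda < \sqrt{2} \, |\gp|$, there is $\delta > 0$ such that
$d(\psi_n) > \delta$ for $n$ large. After translations in $x$, we may thus assume that
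\begin{equation}
\label{eq:trace}
\big\| \psi_n(0, \cdot) - z \big\|_{L^2(\T_\ell)} \geq \delta \quad \text{ whenever } |z| = 1.
\end{equation}
The energy bound makes the sequence bounded in each $H^1(\Omega_R)$. A subsequence converges to a
function $U$, weakly in $H^1_{\rm loc}(\Omega)$ and strongly in $L^4_{\rm loc}(\Omega)$, and
$U \in X$ by lower semicontinuity. The trace map from $H^1(\Omega_1)$ to
$L^2(\{ 0 \} \times \T_\ell)$ is compact, so that $U$ also satisfies~\eqref{eq:trace}. Hence $U$ is not
a constant of modulus one, and $E(U) > 0$.

\begin{step}
The function $U$ is extremal.
\end{step}

Fix $h \in C_c^\infty(\Omega)$. By~\eqref{eq:ineq}, \eqref{eq:Q} and the sub-additivity of $g$,
$$
E(\psi_n + h) \geq \lambda \, g \big( [P](\psi_n + h) \big)
\geq \lambda \, g \big( [P](\psi_n) \big) - \lambda \, g \big( [- Q_{\psi_n}(h)] \big).
$$
In view of~\eqref{eq:defect}, this reads
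$$
E(\psi_n) - E(\psi_n + h) \leq \lambda \, g \big( [- Q_{\psi_n}(h)] \big) + o(1).
$$
Both $E(\psi_n) - E(\psi_n + h)$ and $Q_{\psi_n}(h)$ are integrals over the support of $h$, of
expressions which are affine in $\nabla \psi_n$ and polynomial of degree at most three in $\psi_n$,
with no product between the two. We can therefore pass to the limit and obtain
$$
E(U) - E(U + h) \leq \lambda \, g \big( [P](U) - [P](U + h) \big).
$$
By density and Lemma~\ref{lem:space} $(i)$, this remains true for any $h \in H^1(\Omega)$. We choose
$h = e^{i \varphi} - U$ as in Lemma~\ref{lem:space} $(ii)$, and find
$E(U) - \varepsilon \leq \lambda \, g([P](U))$. Letting $\varepsilon \to 0$ and
recalling~\eqref{eq:ineq}, we conclude that $U$ is extremal. \qed

\section{The analysis of the extremal functions}
\label{sec:analysis}

\subsection{Proof of Lemma~\ref{lem:EL}}

Consider the real-linear forms on $H^1(\Omega)$ given by
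$$
A(h) := \int_\Omega \Big( \langle \nabla U, \nabla h \rangle
- \big( 1 - |U|^2 \big) \langle U, h \rangle \Big), \quad \text{ and } \quad
B(h) := \int_\Omega \langle i \partial_x U, h \rangle.
$$
They are the differentials at $h = 0$ of $E(U + h)$ and $Q_U(h)$, and equation~\eqref{eq:tw} is the
identity $A = c B$. Since $U$ is extremal, \eqref{eq:ineq} and~\eqref{eq:g} give
\begin{equation}
\label{eq:variation}
E(U + t h) - E(U) \geq \lambda \, g \big( [P](U) + [Q_U(t h)] \big)
- \lambda \, g \big( [P](U) \big) \geq - \frac{\lambda}{|\gp|} \, |Q_U(t h)|
\end{equation}
for any $t \in \R$. Dividing by $|t|$ and letting $t \to 0^\pm$, we get
$|A(h)| \leq \lambda |B(h)| / |\gp|$. Therefore $A = c B$ for some $|c| \leq \lambda / |\gp|$.

Note that $[P](U) \neq 0$ by definition of an extremal function. If moreover $[P](U) \neq \gp$, then
$g$ is affine near $[P](U)$, with slope $a = 1/p$ or $a = - 1/(\pi - p)$. The middle term
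in~\eqref{eq:variation} is then equal to $\lambda a \, Q_U(t h)$ for small $t$, and the same limit
gives $A = \lambda a B$.

By~\eqref{eq:tw} and the Sobolev embedding theorem, $\Delta U \in L^2_{\rm loc}(\Omega)$, so that
$U \in H^2_{\rm loc}(\Omega)$. Since $H^k_{\rm loc}(\Omega)$ is an algebra for $k \geq 2$, a bootstrap
shows that $U$ is smooth. Its real and imaginary parts solve a system $\Delta u = F(u, \nabla u)$ with
$F$ polynomial, so that $U$ is real-analytic by~\cite{Morrey}. \qed

\subsection{Proof of Proposition~\ref{prop:tip}}
\setcounter{step}{0}

We argue by contradiction and assume that $U$ is extremal, with $[P](U) \neq \gp$.

\begin{step}
The function $U$ does not depend on $y$.
\end{step}

By Lemma~\ref{lem:space}, we can write $U = e^{i \varphi(x)} + h$ with $h \in H^1(\Omega)$, and then
$[P](U) = [q]$, where
$$
q := \int_\Omega \mu, \quad \text{ and } \quad
\mu := \langle i \partial_x e^{i \varphi}, h \rangle
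+ \frac{1}{2} \langle i \partial_x h, h \rangle \in L^1(\Omega).
$$
For $t \in \R$, let $S_t := \R \times (t, t + \ell/2)$, and let $U_t$ be the function on $\Omega$ which
is equal to $U$ on $S_t$ and is even about the line $y = t$. In other words,
$$
U_t(x, y) = U \big( x, t + |y - t| \big) \quad \text{ for } |y - t| \leq \ell/2.
$$
We have $U_t = e^{i \varphi} + h_t$, where $h_t \in H^1(\Omega)$ is obtained from $h$ in the same way.
By Lemma~\ref{lem:space} $(i)$, the function $U_t$ lies in $X$, with
$$
E(U_t) = 2 \int_{S_t} e(U), \quad \text{ and } \quad
[P](U_t) = [q_t], \quad \text{ where } \quad q_t := 2 \int_{S_t} \mu.
$$
The strips $S_t$ and $S_{t + \ell/2}$ are complementary, so that
\begin{equation}
\label{eq:halves}
E(U_t) + E(U_{t + \ell/2}) = 2 E(U), \quad \text{ and } \quad q_t + q_{t + \ell/2} = 2 q.
\end{equation}
In particular, the continuous function $t \mapsto q_t - q$ is changed into its opposite by a shift of
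$\ell/2$, and so it vanishes at some point $t_0$.

Since $[q] \notin \{ 0, \gp \}$, the function $s \mapsto g([s])$ is positive and affine on an open
interval containing $q$. For $t$ close to $t_0$, this interval contains both $q_t$ and
$q_{t + \ell/2}$, and~\eqref{eq:halves} yields
$$
\Big( E(U_t) - \lambda \, g([q_t]) \Big)
+ \Big( E(U_{t + \ell/2}) - \lambda \, g([q_{t + \ell/2}]) \Big)
= 2 \Big( E(U) - \lambda \, g([q]) \Big) = 0.
$$
The two terms on the left are non-negative by~\eqref{eq:ineq}, so they both vanish. Thus $U_t$ is
extremal, hence smooth by Lemma~\ref{lem:EL}. Being even about $y = t$, it satisfies
$\partial_y U_t(\cdot, t) = 0$, and since $U_t = U$ on $S_t$, we obtain $\partial_y U(\cdot, t) = 0$.
This holds for all $t$ close to $t_0$. The real-analytic function $\partial_y U$ therefore vanishes on
an open strip, and so on the whole of $\Omega$.

\begin{step}
Conclusion.
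\end{step}

The function $U = \widehat{U}$ is now a smooth function of $x$, whose modulus tends to $1$ at
infinity. By Lemma~\ref{lem:EL}, it solves $U'' + i c U' + \eta U = 0$, where $\eta = 1 - |U|^2$, and
$c = \lambda / p$ or $c = - \lambda / (\pi - p)$. In both cases, $c \neq 0$ and
\begin{equation}
\label{eq:slope}
\lambda N(s) = c s \quad \text{ whenever } c s \geq 0.
\end{equation}
Taking the scalar product of the equation with $U'$ and with $i U$, we see that the functions
$|U'|^2 - \eta^2/2$ and $\langle i U', U \rangle + c \eta / 2$ are constant. The first one is in
$L^1(\R)$ and the second one is in $L^2(\R)$, so that
\begin{equation}
\label{eq:integrals}
|U'|^2 = \frac{\eta^2}{2}, \quad \text{ and } \quad \langle i U', U \rangle = - \frac{c}{2} \, \eta.
\end{equation}
As $c \neq 0$, the second identity prevents $U$ from vanishing. Writing $U = \rho e^{i \phi}$, it
becomes $\rho^2 \phi' = c \eta / 2$. By~\eqref{def:P}, we have $[P](U) = [s]$, where
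$$
s := \frac{1}{2} \int_\R \eta \, \phi' \quad \text{ satisfies } \quad
c s = \int_\R \rho^2 (\phi')^2 \geq 0.
$$
The first identity in~\eqref{eq:integrals} gives $E(U) = \int_\R |U'|^2$, and with~\eqref{eq:slope} we
are led to
$$
\int_\R (\rho')^2 + c s = E(U) = \lambda \, g([s]) \leq \lambda N(s) = c s.
$$
Hence $\rho$ is constant, equal to $1$. By~\eqref{eq:integrals}, $U' = 0$ and $E(U) = 0$, which
contradicts the fact that $U$ is extremal. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

We have shown that $\boI(\gp) = \lambda > 0$ for any $\gp \neq 0$. This gives $(i)$ when
$\gp_1 + \gp_2 = 0$. Otherwise, we take $\gp = \gp_1 + \gp_2$ in the definition of $g$. Since
$\gp_j \notin \{ 0, \gp \}$, a minimizer for $\boI(\gp_j)$ is not extremal by
Proposition~\ref{prop:tip}, so that $\boI(\gp_j) > \lambda \, g(\gp_j)$. Summing and
using~\eqref{eq:g}, we get $\boI(\gp_1) + \boI(\gp_2) > \lambda \, g(\gp) = \boI(\gp)$.

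For $(ii)$, a minimizing sequence for $\boI(\gp) = \lambda$ is also minimizing
for~\eqref{def:lambda}. Its weak limit $U$ in Proposition~\ref{prop:exist} has momentum $\gp$, and
energy $\lambda = \lim E(\psi_n)$. The pairs $(\nabla \psi_n, 1 - |\psi_n|^2)$ converge weakly in
$L^2(\Omega)$ to $(\nabla U, 1 - |U|^2)$, and the convergence of the energies makes this convergence
strong. \qed

\appendix

\section{Energy and momentum of the dark solitons}
\label{sec:soliton}

\begin{proof}[Proof of Lemma~\ref{lem:soliton}]
The real part of $\gu_\theta$ increases from $- \sin \theta$ to $\sin \theta$, and
$\gu_\theta' = (1 - |\gu_\theta|^2)/\sqrt{2}$. Hence
$$
E(\gu_\theta) = \frac{1}{\sqrt{2}} \int_\R \big( 1 - |\gu_\theta|^2 \big) \gu_\theta'
= \frac{1}{\sqrt{2}} \int_{- \sin \theta}^{\sin \theta} \big( \sin^2 \theta - r^2 \big) \, dr
= \frac{2 \sqrt{2}}{3} \sin^3 \theta.
$$
We also have $\langle i \gu_\theta', \gu_\theta \rangle = - \gu_\theta' \cos \theta$ and
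$\gu_\theta(\pm \infty) = - i e^{\pm i \theta}$, so that $[P](\gu_\theta)$ is the class of
$\theta - \sin \theta \cos \theta = \int_0^\theta 2 \sin^2 \tau \, d\tau$. Choose $\theta \in (0, \pi)$
for which this number is equal to $p$. Then $\pi - p = \int_\theta^\pi 2 \sin^2 \tau \, d\tau$, and
$$
E(\gu_\theta) = \sqrt{2} \int_0^\theta 2 \sin^2 \tau \cos \tau \, d\tau
= - \sqrt{2} \int_\theta^\pi 2 \sin^2 \tau \cos \tau \, d\tau.
$$
Since $|\cos \tau| < 1$ on $(0, \pi)$, we conclude that
$\boI(\gp) \leq E(\gu_\theta) < \sqrt{2} \min \{ p, \pi - p \}$.
\end{proof}

\end{document}
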